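# A short proof of the relative index theorem for measured foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benameur and Heitsch extended the Gromov–Lawson relative index theorem to leafwise Dirac operators on foliations with an invariant transverse measure. We give a short proof of their theorem. For a suitable function $f$, the relative index is the supertrace of $f(D)^{2n}-f(D')^{2n}$ for every $n\ge1$. A telescoping sum and the Cauchy–Schwarz inequality show that the spectrum away from zero contributes $O(n\theta^n)$ with $\theta<1$. The proof does not use their auxiliary assumption on harmonic sections near infinity, which we show to be redundant.

## 1. The theorem

### Setting

We use the setting of [BH]. Let $M$ be a complete noncompact Riemannian manifold with an oriented foliation $F$ of even leaf dimension. Let $\Lambda$ be an invariant transverse measure, finite on compact transversals. Together with the leafwise volume $dx$, it defines a measure $\mu$ on $M$.

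Let $E=E^+\oplus E^-$ be a graded Clifford bundle for $TF$ with a compatible Hermitian connection. Its leafwise Dirac operator $D$ is odd and satisfies $D^2=\nabla^*\nabla+\mathcal R$. The manifold, the leaves and the bundle have bounded geometry, with bounds independent of the leaf.

Let $(M',F',\Lambda',E',D')$ be a second such system. All the data are identified outside compact sets $K$ and $K'$, and we write
$$V=M\setminus K=M'\setminus K'.$$
As in [BH], fix smooth exhaustion functions $g,g'$ and a number $s_0$ such that, for $s\ge s_0$,
$$M(s):=\{g>s\}=\{g'>s\}\subset V,\qquad g=g'\text{ on }M(s).$$

An *operator* is a Borel family of operators on the leaves, and $A(x,y)$ denotes the kernel of $A$. We write $A\sim A'$ if, for some $s$, we have $Au=A'u$ for all smooth sections $u$ compactly supported in a plaque in $M(s)$. Among operators of finite propagation, this relation respects sums and products.

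Let $\Gamma$ be the class of operators of finite propagation whose kernels are leafwise smooth, with each leafwise derivative uniformly bounded. A *parametrix* is an operator $Q$ from $E^-$ to $E^+$, of finite propagation and uniformly bounded on each leafwise Sobolev space, whose remainders
$$S=1-QD^+,\qquad R=1-D^+Q$$
lie in $\Gamma$. Put $T=S\oplus R$. A pair of parametrices $(Q,Q')$ is *admissible* if $T\sim T'$. The relative measured index [BH, Definition 4.3] is
$$
\operatorname{Ind}=\lim_{s\to\infty}\Big(\int_{M\setminus M(s)}\operatorname{str}T^2(x,x)\,d\mu-\int_{M'\setminus M(s)}\operatorname{str}T'^2(x,x)\,d\mu'\Big).\tag{1}
$$
The bracket is finite and is constant for large $s$. We do not assume that it is independent of the pair.

Let $P_\varepsilon=1_{[0,\varepsilon]}(D^2)$, and set
$$\operatorname{Dim}P_\varepsilon=\int\operatorname{tr}P_\varepsilon(x,x)\,d\mu,\qquad \operatorname{Str}A=\int\operatorname{str}A(x,x)\,d\mu .$$
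Write the leafwise Atiyah–Singer form of $D$ as $\alpha\,dx$.

**Theorem A** (relative measured index theorem).

(i) *Admissible pairs exist, and for each of them*
$$\operatorname{Ind}=\int_K\alpha\,d\mu-\int_{K'}\alpha'\,d\mu'.$$

(ii) *If $\operatorname{Dim}P_{\varepsilon_0}$ and $\operatorname{Dim}P'_{\varepsilon_0}$ are finite for some $\varepsilon_0>0$, then*
$$\operatorname{Ind}=\operatorname{Str}P_\varepsilon-\operatorname{Str}P'_\varepsilon\qquad\text{for all }0\le\varepsilon\le\varepsilon_0 .$$

### Previous results

For a single manifold with $\mathcal R$ uniformly positive at infinity, the theorem is due to Gromov and Lawson [GL]. Heat kernel and scattering approaches were developed in [Do, BMS, Bu1], and operator-algebraic ones in [R2, R3, Bu2]. There are versions for coverings and for operator algebra coefficients [XY, BC, Be, Fr]. The index theorem for compact measured foliations is due to Connes [Co].

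Theorem A is due to Benameur and Heitsch [BH, Theorems 4.6 and 4.12], and I know of no other proof of it. The foliated case has two specific difficulties. There need not be a spectral gap at zero, and there need not be a compact transverse hypersurface along which to cut and paste.

Benameur and Heitsch prove (ii) under one further hypothesis, their Assumption 4.11. Let $\Pi$ be the leafwise orthogonal projection onto the $L^2$ solutions of $Du=0$ on $M(s_0)$. The hypothesis is
$$\int_{M(s)}\operatorname{tr}\Pi(x,x)\,d\mu<\infty\qquad(s>s_0).\tag{H}$$

### What is new

The main contribution is the proof of (ii) in §5. The proof in [BH] truncates Green operators using the uniform pseudodifferential calculus. It controls their difference using (H) and Murray–von Neumann comparison of projections, and then takes a limit of interpolated parametrices. We replace all of this by the identity
$$B^n-B'^n=\sum_{j+k=n-1}B^j(B-B')B'^k$$
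and the Cauchy–Schwarz inequality. Hypothesis (H) is not needed.

For (i), one integration by parts replaces the relative Haefliger spaces, the homotopy of idempotents and the mollifier argument of [BH]. The final small-time limit is the standard one, also used there.

In §6 the same tools give a short proof of the other main result of [BH], the finiteness theorem. They also show that (H) follows from the hypothesis of (ii).

Several ingredients are classical. Functions with compactly supported Fourier transform are used as in [CGT, R2]. The Hilbert–Schmidt norm below is that of Connes' trace [Co]. The cancellation of nonzero spectrum is the McKean–Singer argument. The telescoping identity is a discrete form of Duhamel's formula, the usual tool for comparing heat operators.

## 2. Standard facts

We use four facts about a Dirac operator on a single complete manifold of bounded geometry. Their constants depend only on the geometric bounds, so they are uniform over the leaves.

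**(F1) Elliptic estimates** [Ch; R1, §2; Sh]. The operator $D$ is essentially self-adjoint. The norms $\|(1+D^2)^{k/2}u\|$ define the Sobolev spaces $H^k$, and the Sobolev embeddings hold uniformly. Hence, for a bounded, rapidly decreasing Borel function $h$, the operator $h(D)$ has a smooth kernel with square integrable rows and columns, and
$$|h(D)(x,y)|\le C\sup_z\,(1+z^2)^N|h(z)|,\tag{2}$$
with $C,N$ independent of $h$. Likewise, an operator of finite propagation lies in $\Gamma$ exactly when it is uniformly bounded $H^{-k}\to H^k$ for every $k$. So $\Gamma$ is stable under composition with $D$ and with parametrices.

**(F2) Finite propagation speed** [Ch]. The section $e^{i\xi D}u$ is supported within distance $|\xi|$ of the support of $u$. By uniqueness for the wave equation, $e^{i\xi D}u=e^{i\xi D'}u$ as long as that neighbourhood stays in $V$.

**(F3) The local index theorem** [BGV, Chapter 4; R1, §2]. As $t\to0$, we have $\operatorname{str}e^{-tD^2}(x,x)\to\alpha(x)$ uniformly.

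**(F4) Unique continuation** [BW, Chapter 8]. On a connected manifold, a solution of $Du=0$ that vanishes on a nonempty open set is zero. We need this only because admissibility asks for $T\sim T'$ rather than $Q\sim Q'$.

The kernels in (F1) are Borel across the leaves. Indeed, the graph of $D$ is spanned by countably many Borel families of test sections. By Gram–Schmidt its graph projection is Borel, and hence so are its resolvent and its bounded Borel functions. A continuous kernel is recovered from its operator by testing against approximate delta functions.

## 3. One space for both operators

Two points of $V$ may lie on the same leaf of $F$ but on different leaves of $F'$. In order to multiply functions of $D$ by functions of $D'$, we glue $M$ and $M'$ along $V$:
$$X=M\cup_VM'=K\sqcup V\sqcup K'.$$
The space $X$ need not be Hausdorff, but we use it only for integration. It inherits a bundle $E$, a measure $\mu$ and a countable atlas of foliation charts. Its *leaves* are the classes of the equivalence relation generated by the leaves of $F$ and $F'$. Each is a countable union of plaques.

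Call a set *bounded* if it lies in some $X\setminus M(s)$. Bounded sets have finite measure. By completeness, the points within a fixed leafwise distance of a bounded set, in either $M$ or $M'$, form a bounded set.

Let $L_x$ be the leaf of $X$ through $x$. For every Borel function $\phi\ge0$,
$$\int_X\int_{L_x}\phi(x,y)\,dy\,d\mu(x)=\int_X\int_{L_y}\phi(x,y)\,dx\,d\mu(y).\tag{3}$$
To see this, cover the set of pairs lying on a common leaf by countably many sets $\bigcup_z p_z\times p_{\gamma(z)}$. Here $p_z$ and $p_{\gamma(z)}$ are plaques of two charts, and $\gamma$ is a composition of transverse coordinate changes. Each $\gamma$ preserves the transverse measure. So if $\phi$ is supported in one such set, both sides of (3) equal $\int\!\int_{p_z}\!\int_{p_{\gamma(z)}}\phi\,dy\,dx\,d\Lambda(z)$. A Borel partition subordinate to the cover gives the general case.

Let $\mathcal A$ consist of the Borel kernels $A(x,y)$, defined for *every* pair on a common leaf of $X$, with two properties:

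- every row and every column is square integrable;
- $A$ and $A^*(x,y)=A(y,x)^*$ define mutually adjoint operators on the spaces $L^2(L,E)$, and the supremum $\|A\|$ of their norms is finite.

The product $(AB)(x,y)=\int A(x,z)B(z,y)\,dz$ converges at every point, so its diagonal values are unambiguous. Each column of $AB$ is $A$ applied to a column of $B$, and $\mathcal A$ is a $*$-algebra.

We extend kernels on $M$ and $M'$ by zero. This preserves products and norms, and it places the operators $h(D)$ and $h(D')$ of (F1) in $\mathcal A$. If $A\sim A'$ are of class $\Gamma$, then $A-A'$ is supported in $W\times W$ for some bounded Borel set $W$. In particular, (1) becomes
$$\operatorname{Ind}=\operatorname{Str}(T^2-T'^2).$$

Using the Hilbert–Schmidt norm on matrices, define
$$\|A\|_2^2=\int_X\int_{L_y}|A(x,y)|^2\,dx\,d\mu(y)=\int_X\operatorname{tr}(A^*A)(y,y)\,d\mu(y).$$
Thus $\operatorname{Dim}P_\varepsilon=\|P_\varepsilon\|_2^2$.

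**Lemma 1.** *For $A,B\in\mathcal A$:*

(a) $\|A^*\|_2=\|A\|_2$;

(b) $\|AB\|_2\le\|A\|\,\|B\|_2$ *and* $\|AB\|_2\le\|A\|_2\,\|B\|$;

(c) $\int_X|\operatorname{str}(AB)(x,x)|\,d\mu\le\|A\|_2\|B\|_2$.

*Proof.* Part (a) is (3). The first inequality in (b) holds column by column, and the second follows by taking adjoints. By Cauchy–Schwarz, the integral in (c) is at most $\|A^*\|_2\|B\|_2$. ∎

## 4. Proof of Theorem A(i)

Let $\mathcal F$ be the set of functions
$$f(z)=\int\beta(\xi)e^{i\xi z}\,d\xi,\qquad \beta\in C_c^\infty(\mathbb R)\text{ even},\quad\beta\ge0,\quad\int\beta=1 .$$
Each $f\in\mathcal F$ is a real, even Schwartz function with $f(0)=1$ and $|f(z)|<1$ for $z\ne0$. The set $\mathcal F$ is closed under products. By (F1) and (F2), $f(D)\in\Gamma$ and $f(D)\sim f(D')$.

Consider the odd function
$$q(z)=\frac{1-f(z)}{z}=-i\int\beta(\xi)\int_0^\xi e^{i\eta z}\,d\eta\,d\xi .$$
By the same two facts, $Q_f=q(D)|_{E^-}$ is a parametrix with $T=f(D)$, and $Q_f\sim Q_f'$. So admissible pairs exist.

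**Proposition 2.** *For every admissible pair $(Q,Q')$ and every $f\in\mathcal F$,*
$$\operatorname{Ind}=\operatorname{Str}\big(f(D)-f(D')\big).$$

*Proof.* Suppose first that $Q\sim Q'$. Since $D^+S=RD^+$, the parametrix $G=Q+SQ$ has remainders $S^2$ and $R^2$. Put $Z=Q_f-G$. Then
$$Z=S^2Q_f-Gf(D)\in\Gamma,\qquad Z\sim Z',\qquad T^2-f(D)=ZD^+\oplus D^+Z .$$

Let $c$ denote Clifford multiplication and $(e_j)$ a local orthonormal frame of $TF$. The kernels of $D^+Z$ and $ZD^+$ are
$$\sum_jc(e_j)\nabla^x_{e_j}Z(x,y)\qquad\text{and}\qquad-\sum_j\big(\nabla^y_{e_j}Z(x,y)\big)c(e_j).$$
Since $c$ is parallel, it follows that
$$\operatorname{str}\big(T^2-f(D)\big)(x,x)=-\operatorname{div}_FY,\qquad Y=\sum_j\operatorname{tr}\big(c(e_j)Z(x,x)\big)e_j .$$

The same holds on $M'$, and $Y=Y'$ on some $M(s)$. Choose a smooth function $\rho$ equal to $1$ off $M(s+1)$ and to $0$ on $M(s+2)$. The leafwise divergence of a compactly supported field has $\mu$-integral zero, by a partition of unity and the divergence theorem on plaques. Therefore
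$$
\begin{aligned}
\operatorname{Ind}-\operatorname{Str}\big(f(D)-f(D')\big)
&=-\int_M\rho\operatorname{div}_FY\,d\mu+\int_{M'}\rho\operatorname{div}_{F'}Y'\,d\mu'\\
&=\int_{M(s)}d\rho(Y-Y')\,d\mu=0 .
\end{aligned}
$$

It remains to arrange $Q\sim Q'$ without changing the remainders. Choose $s$ so that $T$ and $T'$ agree on $M(s)$, and let $W$ be the bounded open set $X\setminus\{g\ge s+1\}$. The leaves that miss $W$ are common to $F$ and $F'$, and their union is closed. On these leaves replace $Q'$ by $Q$, which does not change $T'$.

Now let $L$ be a leaf of $F$ that meets $W$. Let $u$ be a test section on $L$, supported so far out that neither $Q$ nor $Q'$ propagates it into $W$. Then $w=Qu-Q'u$ is a smooth section on $L$ that vanishes on $L\cap W$, and $D^+w=R'u-Ru=0$. By (F4), $w=0$. Hence $Q\sim Q'$. ∎

To finish the proof of (i), fix an even $\psi\in C_c^\infty(-1,1)$ with $\psi\ge0$ and $\psi=1$ near $0$. Put
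$$\gamma_t(\xi)=(4\pi t)^{-1/2}e^{-\xi^2/4t},\qquad h_t(z)=\int\psi(\xi)\gamma_t(\xi)e^{i\xi z}\,d\xi .$$
Since $h_t/h_t(0)\in\mathcal F$, Proposition 2 gives
$$h_t(0)\operatorname{Ind}=\int_X\operatorname{str}\big(h_t(D)-h_t(D')\big)(x,x)\,d\mu .$$
By (F2), the integrand vanishes outside a bounded set independent of $t$.

As $t\to0$, the function $(1-\psi)\gamma_t$ tends to zero in the Schwartz space, and hence so does $h_t(z)-e^{-tz^2}$. Thus $h_t(0)\to1$. By (2) and (F3), the integrand converges uniformly to $\alpha$ on $K$, to $-\alpha'$ on $K'$, and to $\alpha-\alpha'=0$ on $V$. This proves (i). ∎

## 5. Proof of Theorem A(ii)

Write $P=P_{\varepsilon_0}$ and $P'=P'_{\varepsilon_0}$. The hypothesis says that $\|P\|_2$ and $\|P'\|_2$ are finite.

**The low spectrum.** Let $h\ge0$ be a bounded even Borel function that vanishes for $z^2>\varepsilon_0$. Put $U=(\operatorname{sgn}\cdot\sqrt h)(D)$, where $\operatorname{sgn}0=0$. This operator is odd and self-adjoint, and $U^2=h(D)-h(0)P_0$. Also $\|U\|_2<\infty$, because $U=UP$. With $U^+=U|_{E^+}$, Lemma 1(a) gives
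$$\operatorname{Str}U^2=\|U^+\|_2^2-\|(U^+)^*\|_2^2=0 .$$
Hence
$$\operatorname{Str}h(D)=h(0)\operatorname{Str}P_0,\tag{4}$$
and likewise for $D'$. In particular $\operatorname{Str}P_\varepsilon=\operatorname{Str}P_0$ for $\varepsilon\le\varepsilon_0$, so it suffices to prove (ii) for $\varepsilon=0$.

**The rest of the spectrum.** Fix $f\in\mathcal F$ and put
$$A=f(D),\qquad B=A^2(1-P),\qquad\theta=\sup_{z^2\ge\varepsilon_0}f(z)^2<1 .$$
Define $A'$ and $B'$ in the same way. Then $\|B\|,\|B'\|\le\theta$ and $A^{2n}=A^{2n}P+B^n$. Proposition 2 for $f^{2n}$, together with (4), gives
$$\operatorname{Ind}=\operatorname{Str}P_0-\operatorname{Str}P_0'+\operatorname{Str}(B^n-B'^n)\qquad(n\ge1).\tag{5}$$

The kernel $\Delta=A-A'$ is supported in $W\times W$ for a bounded Borel set $W$. By (2),
$$\|A1_W\|_2^2=\int_W\operatorname{tr}f^2(D)(y,y)\,d\mu<\infty,$$
and likewise $\|1_WA'\|_2=\|A'1_W\|_2<\infty$. So $\Delta=A1_W-A'1_W$ also has finite norm $\|\cdot\|_2$. Now
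$$B-B'=(A1_W)\,\Delta+\Delta\,(1_WA')-(AP)(AP)+(A'P')(A'P').$$
This expresses $B-B'$ as $\sum_{i=1}^4H_iJ_i$ with $C:=\sum_i\|H_i\|_2\|J_i\|_2<\infty$. Telescoping,
$$B^n-B'^n=\sum_{j+k=n-1}B^j(B-B')B'^k=\sum_{j+k=n-1}\ \sum_{i=1}^4(B^jH_i)(J_iB'^k).$$
By Lemma 1(b) and (c),
$$|\operatorname{Str}(B^n-B'^n)|\le C\,n\,\theta^{n-1}.$$
Letting $n\to\infty$ in (5) proves (ii). ∎

## 6. The finiteness theorem and hypothesis (H)

Theorem A is now proved. The next statement contains [BH, Theorem 5.2], which verifies the hypothesis of (ii) under positive curvature at infinity. In [BH], (H) is derived from the curvature condition. Part (b) derives it from spectral finiteness alone.

**Theorem B.**

(a) *Suppose $\mathcal R\ge\kappa_0>0$ on $M\setminus K$ and $\mathcal R\ge\kappa_1$ on $M$, where $\kappa_1\le\kappa_0$. Then for $0\le\varepsilon<\kappa_0$,*
$$\operatorname{Dim}P_\varepsilon\le\frac{\kappa_0-\kappa_1}{\kappa_0-\varepsilon}\int_K\operatorname{tr}P_\varepsilon(x,x)\,d\mu<\infty .$$

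(b) *If $\operatorname{Dim}P_\varepsilon<\infty$ for some $\varepsilon>0$, then (H) holds.*

*Proof.* (a) The Bochner identity gives $\|Du\|^2\ge\langle\mathcal Ru,u\rangle$ for test sections. Since $\mathcal R$ is bounded, this extends to the domain of $D$. For $u$ in the range of $P_\varepsilon$ on a leaf, we get
$$\varepsilon\|u\|^2\ge\|Du\|^2\ge\kappa_0\|u\|^2-(\kappa_0-\kappa_1)\|1_Ku\|^2 .$$
Apply this to the columns of $P_\varepsilon$ and integrate:
$$(\kappa_0-\varepsilon)\|P_\varepsilon\|_2^2\le(\kappa_0-\kappa_1)\|1_KP_\varepsilon\|_2^2 .$$
By Lemma 1(a), $\|1_KP_\varepsilon\|_2^2=\int_K\operatorname{tr}P_\varepsilon(x,x)\,d\mu$, which is finite by (2).

(b) By interior elliptic estimates, $\Pi$ has a reproducing kernel, and $\operatorname{tr}\Pi(x,x)$ is bounded on compact subsets of $M(s_0)$. The range of $\Pi$ is the orthogonal complement of $DC_c^\infty(L\cap M(s_0),E)$ in $L^2(L\cap M(s_0),E)$. So the kernel is Borel as in §2, and its extension by zero lies in $\mathcal A$.

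Choose a smooth function $0\le\chi\le1$, supported in $M(s_0)$ and equal to $1$ on $M(s)$. For $u$ in the range of $\Pi$ we have $D(\chi u)=c(d\chi)u\in L^2$, so $\chi u$ lies in the domain of $D$. The spectral theorem gives
$$\|\chi u\|^2\le\|P_\varepsilon\chi u\|^2+\varepsilon^{-1}\big\||d\chi|\,u\big\|^2 .$$
Apply this to the columns of $\Pi$, integrate, and use Lemma 1:
$$\int\chi^2\operatorname{tr}\Pi(x,x)\,d\mu\le\operatorname{Dim}P_\varepsilon+\varepsilon^{-1}\int|d\chi|^2\operatorname{tr}\Pi(x,x)\,d\mu .$$
The last integral is finite because $d\chi$ has compact support in $M(s_0)$. ∎
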